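\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{hyperref}

\newcommand{\Ga}{{\mathbf{G}}_{\rm a}}
\newcommand{\Gm}{{\mathbf{G}}_{\rm m}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{{\rm H}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Ru}{\mathscr{R}_{u,k}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\red}{{\rm red}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
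\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{SANSUC'S FORMULA FOR ALMOST ALL INNER FORMS OF A LINEAR ALGEBRAIC GROUP}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over global function fields, Rosengarten proved Sansuc's formula for Tamagawa numbers, and a reciprocity criterion for an adelic torsor to be global, for commutative and pseudo-reductive groups. He also showed that both can fail for unipotent groups. We prove that such failures are exceptional. For every connected linear algebraic group with wound unipotent radical, Sansuc's formula holds for all inner forms outside a set of density zero. For every connected linear algebraic group, the reciprocity criterion and an exact mass formula hold for all adelic torsors that are generic at a single place. It follows that torsors under such a group obey no reciprocity law beyond the one coming from the Brauer group.
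\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Basic notions}

Let $k$ be a global function field of characteristic $p$, with adele ring $\A$, and let $G$ be a connected linear algebraic $k$-group. We study three invariants of $G$. The first is the {\em Tamagawa number} $\tau(G)$, the covolume of $G(k)$ in the group of adelic points of norm one \cite[Chap.\,I]{oesterle}. The second is the {\em Tate-Shafarevich set} $\Sha(G)$, the kernel of the localization map
\[
\theta_G: \HH^1(k,G) \longrightarrow \HH^1(\A,G).
\]
Here $\HH^1(\A,G)$ is the set of families $\eta = (\eta_v)$ of local classes, almost all of them trivial \cite[Prop.\,1.5]{rospred}. More generally, we write $\Sha(G,\eta) := \theta_G^{-1}(\eta)$, and we call $\eta$ {\em global} if this set is nonempty. The third invariant is the group
\[
E(G) := \Ext^1(G,\Gm)
\]
of extensions of $G$ by $\Gm$. Such extensions are central, and $E(G)$ is the subgroup of $\Pic(G)$ formed by the primitive line bundles, those with $m^*\mathscr{L} \simeq p_1^*\mathscr{L}\otimes p_2^*\mathscr{L}$ \cite[\S 1.2]{rospred}. All three invariants are finite, by \cite[Thms.\,1.3.3(i), 1.3.6]{conrad} and \cite[Thm.\,1.1]{rospic}.

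For each place $v$, the connecting map of an extension gives a pairing
\[
\langle\ ,\ \rangle_v: \HH^1(k_v,G)\times E(G_{k_v}) \longrightarrow \Br(k_v) = \Q/\Z .
\]
We write $\eta\perp E(G)$ if $\sum_v\langle \eta_v,\chi\rangle_v = 0$ for all $\chi\in E(G)$. By the reciprocity law for $\Br(k)$, every global class has this property.

\subsection{Earlier results, positive and negative}

For reductive groups, Sansuc \cite[Th.\,10.1]{sansuc} related the three invariants by a formula. It rests on Weil's conjecture, proved over function fields by Gaitsgory and Lurie \cite{gl}. The global classes were characterized by Kottwitz \cite{kottwitz} in the number field case. Rosengarten extended both results as follows. We write $G_x$ for the twist of $G$ by $x$.

\begin{theorem}$($\cite[Thms.\,1.1, 1.4, 1.6]{rospred}$)$
\label{known}
Suppose that $G$ is commutative or pseudo-reductive. Then
\begin{equation}
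\label{sansuc}
\tau(G) = \frac{\# E(G)}{\#\Sha(G)},
\end{equation}
all inner forms of $G$ have the same Tamagawa number, and every $\eta\perp E(G)$ is global.
\end{theorem}

We refer to (\ref{sansuc}) as {\em Sansuc's formula}. It is useful to count the elements of a fiber of $\theta_G$ with weights, as in the work of Kottwitz and of Borovoi and Rudnick \cite{br}. Define the {\em mass} of $\eta$ by
\[
m_G(\eta) := \sum_{x\in\Sha(G,\eta)}\tau(G_x).
\]
Twisting identifies $\Sha(G,\theta_G(x))$ with $\Sha(G_x)$. So for the groups of Theorem \ref{known}, one has
\begin{equation}
\label{mass}
m_G(\eta) = \begin{cases} \# E(G), & \eta\perp E(G),\\ 0, & \mbox{otherwise}. \end{cases}
\end{equation}

In \cite[Thms.\,1.7, 1.8, 1.12]{rospath}, Rosengarten showed that each assertion of Theorem \ref{known} fails for certain two-dimensional wound unipotent groups due to Gabber. For arbitrary $G$, he proved that $\tau$ is bounded above on the inner forms of $G$ and varies only by powers of $p$. For a class of two-step nilpotent groups, he proved that $\tau\cdot\#\Sha$ is bounded above and below on inner forms \cite[Prop.\,4.1]{rospath}.

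\subsection{Generic behavior of arbitrary groups}

These examples suggest that Theorem \ref{known} is special to commutative and pseudo-reductive groups. {\em We show that, on the contrary, the exact formulas $(\ref{sansuc})$ and $(\ref{mass})$ describe the generic behavior of linear algebraic groups.}

Call a subset of an abelian group {\em thin} if it is contained in a finite union of cosets of subgroups of infinite index. A thin set has density zero, in the sense that it is null for every translation-invariant finitely additive probability measure. In particular, it contains no subgroup of finite index. The preimage of a thin set under a homomorphism with finite cokernel is thin.

In \S\ref{secgeneral} we attach to $G$ a commutative unipotent quotient $A$ of $G/Z_G$, where $Z_G$ is the center. When $G$ is wound unipotent, $A$ is the abelianization of $G/Z_G$. A bar denotes the image of a class in the cohomology of $A$. Our first result concerns Sansuc's formula.

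\begin{theorem}
\label{main1}
Let $G$ be a connected linear algebraic $k$-group. There is a thin set $\Theta\subset\HH^1(k,A)$ such that
\[
\tau(G_\alpha) = \frac{\#\Ext^1(G_\alpha,\Gm)}{\#\Sha(G_\alpha)}
\]
for every $\alpha\in\HH^1(k,G/Z_G)$ with $\overline{\alpha}\notin\Theta$. If the $k$-unipotent radical of $G$ is wound, then the map $\HH^1(k,G/Z_G)\rightarrow\HH^1(k,A)$ is surjective.
\end{theorem}

Thus, if $G$ has wound unipotent radical, then almost all of its inner forms satisfy Sansuc's formula. This includes the counterexamples of \cite{rospath}. Every group acquires a wound unipotent radical upon division by its maximal split unipotent normal subgroup, and this operation changes none of the three invariants.

For the mass formula, a condition at one place is enough, and the place may be chosen freely.

\begin{theorem}
\label{main2}
Let $G$ be a connected linear algebraic $k$-group. For every place $v$, the image of $\HH^1(k_v,G)\rightarrow\HH^1(k_v,A)$ contains a subgroup of finite index. Moreover, there are thin sets $\Theta_v\subset\HH^1(k_v,A)$ with the following property. Let $\eta\in\HH^1(\A,G)$ satisfy $\overline{\eta}_v\notin\Theta_v$ for at least one $v$. Then $\eta$ is global if and only if $\eta\perp E(G)$, and in that case
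\[
\sum_{x\in\Sha(G,\eta)}\tau(G_x) = \#\Ext^1(G,\Gm).
\]
\end{theorem}

One might hope to characterize all global classes by replacing $E(G)$ with a richer supply of local invariants. The following consequence, which has no genericity hypothesis, shows that no further invariants exist.

\begin{corollary}
\label{reciprocity}
Let $G$ be a connected linear algebraic $k$-group and $\Lambda$ an abelian group. Let $f_v:\HH^1(k_v,G)\rightarrow\Lambda$ be any maps of pointed sets such that $\sum_v f_v(x_v)=0$ for all $x\in\HH^1(k,G)$. Then $\sum_v f_v(\eta_v)=0$ for all $\eta\perp E(G)$.
\end{corollary}

In particular, no sum of local invariants can account for the failure of exactness in \cite[Thm.\,1.12]{rospath}. In another direction, the exceptional sets are empty when $G$ has enough rational points.

\begin{corollary}
\label{dense}
If $G(k)$ is Zariski dense in $G$, then $A=0$. Hence $(\ref{sansuc})$ holds for all inner forms of $G$, and $(\ref{mass})$ holds for all $\eta$.
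\end{corollary}

\begin{remark}
By \cite{rospath}, the sets $\Theta$ and $\Theta_v$ can be nonempty, and they can contain $0$. We give no formula for the classes in these sets. So Theorem \ref{main1} does not compute the Tamagawa number of every individual group.
\end{remark}

The main idea is that inner twisting removes the obstruction responsible for the counterexamples. Let $W$ be a central subgroup of a unipotent group, contained in its derived group. Lifting a global torsor through $W$ with prescribed local behavior meets an obstruction in the finite group $E(W)^*$, which $E(G)$ does not see. But this obstruction matters only modulo the images of the local connecting maps, and twisting changes those maps by a commutator. We show that a generic twist at one place makes them surject onto $E(W)^*$. This proves the mass formula for nilpotent groups. We then show that a generic inner form has only central rational points, which makes all terms of the mass equal.

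The paper is organized as follows. In \S\ref{secext} we prove what we need about extensions by $\Gm$. We treat nilpotent groups in \S\S\ref{secmass} and \ref{sectam}, and perfect groups in \S\ref{secperfect}. In \S\ref{secgeneral} we combine these cases to prove the results above.

\subsection{Notation and conventions}

From now on, an algebraic {\em group} or {\em subgroup} is smooth, connected and affine. We say {\em group scheme} when this is not assumed; centers and kernels are group schemes. We write $\D G$ for the derived group, $G^{\ab}$ for the abelianization, $\Ru(G)$ for the $k$-unipotent radical, and $\widehat{G}(k)$ for the character group. The separable closure of a field $F$ is $F_s$, and $M^* := \Hom(M,\Q/\Z)$. A class and a cocycle representing it are denoted by the same letter. We call $\eta\in\HH^1(\A,G)$ {\em good} if it satisfies (\ref{mass}).

Besides Theorem \ref{known}, we use the following facts.

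\begin{itemize}
\item[(A)] \cite[App.\,B]{cgp}. A unipotent group is {\em wound} if it contains no $\Ga$. Being wound and being split are insensitive to separable field extensions. A unipotent group has a maximal split subgroup, which is normal with wound quotient. Tori act trivially on wound groups. A wound group $U$ has normal subgroups $U=U_0\supset\dots\supset U_r=1$ such that each $U/U_{i+1}$ is wound and has $U_i/U_{i+1}$ as a central $p$-torsion subgroup.

\item[(B)] A commutative unipotent group scheme over a field has trivial fppf $\HH^2$ (see \cite[Rmk.\,1.9]{rospath}). So a surjection of groups is surjective on $\HH^1$ if its kernel is a commutative unipotent group scheme or, by d\'evissage, a unipotent group.

\item[(C)] \cite[\S 1.2, Cor.\,2.3.4]{rostate}. Let $W$ be a commutative unipotent group. Over a local function field $F$, the pairing identifies $E(W)$ with $\HH^1(F,W)^*$. Over $k$, the sequence
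\[
\HH^1(k,W)\longrightarrow\HH^1(\A,W)\longrightarrow E(W)^*\longrightarrow 0
\]
is exact.

\item[(D)] \cite[Chap.\,III, \S 5.3]{oesterle}. Let $1\rightarrow G_1\rightarrow G_2\xrightarrow{\pi} G_3\rightarrow 1$ be an exact sequence of $k$-groups with $\pi(G_2(\A))$ normal in $G_3(\A)$. Then
\[
\tau(G_2)\cdot\#\frac{G_3(\A)}{\pi(G_2(\A))G_3(k)} = \tau(G_1)\tau(G_3)\,\frac{\#\ker(\Sha(G_1)\rightarrow\Sha(G_2))}{\#\coker(\widehat{G}_2(k)\rightarrow\widehat{G}_1(k))}.
\]
Split unipotent groups have Tamagawa number $1$.

\item[(E)] \cite[Chap.\,I, \S 5]{serre}. For a central extension $1\rightarrow W\rightarrow G\rightarrow H\rightarrow 1$ over a field $F$, the group $\HH^1(F,W)$ acts on $\HH^1(F,G)$. The orbits are the nonempty fibers over $\HH^1(F,H)$. The stabilizer of $x$ is the image of the twisted connecting homomorphism $H_x(F)\rightarrow\HH^1(F,W)$.
\end{itemize}

\section{Extensions by $\Gm$}
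\label{secext}

The goal of this section is to show that commutative wound groups have many extensions by $\Gm$. We begin with two general lemmas, in which $F$ is any field.

\begin{lemma}
\label{extbasic}
\begin{itemize}
\item[(i)] An exact sequence $1\rightarrow G_1\rightarrow G_2\rightarrow G_3\rightarrow 1$ of $F$-groups gives an exact sequence
\[
\widehat{G}_2(F)\rightarrow\widehat{G}_1(F)\rightarrow E(G_3)\rightarrow E(G_2)\rightarrow E(G_1).
\]
Pullback along a surjection whose kernel is a unipotent group scheme is injective on $E$.
\item[(ii)] If $G$ is solvable, then $E(G^{\ab})=E(G)$.
\item[(iii)] If $U$ is unipotent and $F'/F$ is separable, then $E(U)\rightarrow E(U_{F'})$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that an extension of $G_3$ splits over $G_2$. A splitting restricts to a character of the kernel, and exhibits the extension as the pushout along that character. This gives everything except exactness at $E(G_2)$. Suppose next that an extension of $G_2$ has a splitting $s$ over $G_1$. The function $(g,h)\mapsto gs(h)g^{-1}s(ghg^{-1})^{-1}$ is a unit on $G_2\times G_1$ that is trivial on both axes. By Rosenlicht's unit theorem it is trivial. So $s(G_1)$ is normal, and dividing by it descends the extension to $G_3$.

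(ii) The derived group of an extension of $G$ by $\Gm$ is unipotent, so it maps isomorphically onto $\D G$. Now apply (i).

(iii) Over the perfect closure $F'' $ of $F$, the variety $U$ is an affine space. A line bundle on $U$ therefore has a unique trivialization over $F''$ with a prescribed $F$-rational value at the identity. If the bundle is trivial over $F'$, then this trivialization is also defined over $F'$, hence over $F'\cap F''=F$.
\end{proof}

\begin{lemma}
\label{seesaw}
Let $X$ and $Y$ be $F$-groups such that $\Pic((X\times Y)_{\overline{F}})=0$ and all units on $Y_{\overline{F}}$ are constant. Let $\mathscr{L}$ be a line bundle on $X\times Y$ that is trivial on $X\times 1$, and trivial on $x\times Y$ for a Zariski dense set of $x\in X(F)$. Then $\mathscr{L}$ is trivial.
\end{lemma}

\begin{proof}
Fix a trivialization $e$ on $X\times 1$. Over $\overline{F}$ there is a trivialization $s$ of $\mathscr{L}$, and after multiplying by a unit on $X_{\overline{F}}$ we may assume that it extends $e$. For $x$ in the dense set, $s|_{x\times Y}$ is the only trivialization with value $e(x)$ at $(x,1)$, so it is defined over $F$. Write $s=\sum_i s_i\otimes c_i$, where $(c_i)$ is an $F$-basis of $\overline{F}$ with $c_0=1$. For $i\neq 0$, the section $s_i$ vanishes on all these $x\times Y$, hence vanishes. Thus $s=s_0$.
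\end{proof}

The next lemma uses the equality $[F:F^p]=p$.

\begin{lemma}
\label{traces}
Let $B$ be a commutative wound group over a local function field $F$. Every continuous character of $B(F)$ vanishes on $\Tr_{F'/F}B(F')$ for some finite separable extension $F'/F$.
\end{lemma}

\begin{proof}
First suppose that $B$ is $p$-torsion. By \cite[Lem.\,B.1.7, Prop.\,B.1.13]{cgp}, $B$ is the zero scheme of a polynomial $f=\sum_{i=1}^n\sum_{j\leq d_i}c_{ij}X_i^{p^j}$ whose principal part $\sum_i c_{id_i}X_i^{p^{d_i}}$ has no nontrivial zero in $F^n$. Let $t$ be a uniformizer, $d:=\max d_i$, and $q:=p^d$. The substitutions
\[
X_i=\sum_{0\leq l<p^{d-d_i}}t^lX_{il}^{p^{d-d_i}}
\]
are Galois-equivariant isomorphisms of topological groups on points over every finite separable extension of $F$. The lemma concerns only such points, so we may assume that all $d_i$ equal $d$. The coefficients $c_i:=c_{id}$ are then linearly independent over $F^q$.

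Let $\rho_F:\Omega^1_F\rightarrow\F_p$ be the absolute trace of the residue, and let $C$ be the Cartier operator. Since $\rho_F(x^p\omega)=\rho_F(xC\omega)$, we have
\[
\rho_F(f(x)\omega)=\sum_i\rho_F(x_if_i^*\omega),\qquad\mbox{where } f_i^*\omega:=\sum_jC^j(c_{ij}\omega).
\]
We claim that $f^*=(f_i^*):\Omega^1_{F_s}\rightarrow(\Omega^1_{F_s})^n$ is surjective. Write $\omega=\sum_{l<q}a_l^qt^l\,dt$. Then $C^j(c\omega)=\sum_l a_l^{q/p^j}C^j(ct^l\,dt)$. So in the coordinates $a_l$, the map $f^*$ is a homomorphism $\Ga^q\rightarrow\Ga^n$ whose linear part is $\omega\mapsto(C^d(c_i\omega))_i$. Now
\[
\sum_i\lambda_iC^d(c_i\omega)=C^d\Big(\sum_i\lambda_i^qc_i\,\omega\Big),
\]
and for $\lambda_i\in F$ this vanishes identically in $\omega$ only if all $\lambda_i$ vanish. The linear part is therefore surjective. So the homomorphism is smooth and surjective, which proves the claim.

The given character extends to $F^n$, so it has the form $x\mapsto\sum_i\rho_F(x_i\omega_i)$. Choose $F'$ and $\omega\in\Omega^1_{F'}$ with $f_i^*\omega=\omega_i$ for all $i$. For $x\in B(F')$ we obtain
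\[
\sum_i\rho_F(\Tr(x_i)\omega_i)=\sum_i\rho_{F'}(x_i\omega_i)=\rho_{F'}(f(x)\omega)=0.
\]

In general we use induction on the dimension. By (A), there is a nonzero $p$-torsion subgroup $B'\subset B$ with $B/B'$ wound. After composing with a trace and renaming $F$, we may assume that the character vanishes on $B'(F)$. It is then a character of an open subgroup of $(B/B')(F)$. We extend it to $(B/B')(F)$ and apply the induction hypothesis.
\end{proof}

The following proposition amounts to Totaro's question \cite[Question 9.11]{totaro} over $k$. Rosengarten settled the $p$-torsion case \cite[Thm.\,1.8]{rosperma}: every commutative $p$-torsion wound $k$-group is the quotient of a commutative pseudo-reductive group by its maximal torus. We use this in the proof.

\begin{proposition}
\label{separation}
Let $V$ be a commutative wound $k$-group and $R\subset V$ a nonzero subgroup. Then there are a finite separable extension $L/k$ and an element of $E(V_L)$ whose restriction to $R_L$ is nonzero.
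\end{proposition}

\begin{proof}
Let $R_1\subset V$ be the preimage of the maximal split subgroup of $V/R$, so that $B:=V/R_1$ is wound. By (A), $R_1$ has a nonzero $p$-torsion wound quotient. By the theorem just quoted, this quotient has a nonsplit extension by $\Gm$ over $k_s$. Using Lemma \ref{extbasic}(i) and enlarging $k$, we obtain a nonzero $\chi\in E(R_1)$. Since $E(R_1/R)=0$, the restriction of $\chi$ to $R$ is nonzero. It remains to extend $\chi$ to $V_L$ for some $L$.

Let $F$ be a completion of $k$, and let $\delta$ be the connecting map of $0\rightarrow R_1\rightarrow V\rightarrow B\rightarrow 0$. The character $b\mapsto\langle\delta b,\chi\rangle$ of $B(F)$ is continuous, because it vanishes on the open image of $V(F)$. Choose $F'$ for this character as in Lemma \ref{traces}. Corestriction commutes with connecting maps and preserves Brauer invariants. So $\chi_{F'}$ is orthogonal to
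\[
\delta B(F')=\ker\big(\HH^1(F',R_1)\rightarrow\HH^1(F',V)\big).
\]
By (C), $\chi_{F'}$ extends to an element of $E(V_{F'})$. Since $F'/k$ is separable, this extension and the identification of its restriction with $\chi$ are defined over a smooth $k$-subalgebra of $F'$. We specialize at a closed point with separable residue field.
\end{proof}

\begin{corollary}
\label{homfinite}
Let $B$ and $W$ be commutative unipotent $k$-groups, with $W$ wound. Then $\Hom_k(B,W)$ is finite.
\end{corollary}

\begin{proof}
For $L/k$ finite separable, consider the $k$-subgroups of $W$ on which every element of $E(W_L)$ vanishes. By Lemma \ref{extbasic}(i), the sum of two such subgroups is another, so there is a largest one $R_L$. It decreases as $L$ grows, and by Proposition \ref{separation} it is zero for large $L$. For such $L$, consider the map
\[
\Hom_k(B,W)\longrightarrow\Hom(E(W_L),E(B_L)),\qquad\phi\mapsto\phi^*.
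\]
It is additive, because the line bundles are primitive. It is injective, because $\phi^*=0$ implies $\phi(B)\subset R_L$. Its target is finite.
\end{proof}

\section{Nilpotent groups: exact sequences and masses}
\label{secmass}

In this section we prove the mass formula for generic classes of a nilpotent group. The first lemma gives a condition under which a central extension does not change the mass. The exact sequence in its proof is a variant of the one in the proof of \cite[Prop.\,4.1]{rospath}.

\begin{lemma}
\label{centralstep}
Let $1\rightarrow W\rightarrow G\xrightarrow{\pi} H\rightarrow 1$ be a central extension of $k$-groups with $W$ unipotent. Let $\eta\in\HH^1(\A,G)$, and suppose that its stabilizer $S\subset\HH^1(\A,W)$ surjects onto $E(W)^*$. Then $m_G(\eta)=m_H(\pi\eta)$.
\end{lemma}

\begin{proof}
Fix $y\in\Sha(H,\pi\eta)$. We show that the elements of $\Sha(G,\eta)$ above $y$ contribute $\tau(H_y)$ to the mass.

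By (B), $y$ lifts to $\HH^1(k,G)$. By (E), the localization of a lift differs from $\eta$ by an element of $\HH^1(\A,W)$. By (C) and the hypothesis, that element is the sum of a global class and an element of $S$. So some lift $x$ of $y$ lies in $\Sha(G,\eta)$. After twisting by $x$, we may assume that $x$, $y$ and $\eta$ are trivial.

Let $\delta$ be the connecting map, so that $S=\delta H(\A)$. Let $S'\subset\HH^1(k,W)$ be the preimage of $S$, and put $\Delta:=\delta H(k)\subset S'$. The elements of $\Sha(G)$ above $y$ correspond to $S'/\Delta$, and the twist of $G$ by any of them is isomorphic to $G$. By (C) and the hypothesis, we have an exact sequence
\[
0\longrightarrow\frac{\Sha(W)}{\Sha(W)\cap\Delta}\longrightarrow\frac{S'}{\Delta}\longrightarrow\frac{H(\A)}{\pi(G(\A))H(k)}\longrightarrow E(W)^*\longrightarrow 0.
\]
Let $b$ be the order of the third term, and let $a$ be the order of $\Sha(W)\cap\Delta=\ker(\Sha(W)\rightarrow\Sha(G))$. Theorem \ref{known} for $W$ gives
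\[
\#(S'/\Delta)=\frac{b\cdot\#\Sha(W)}{a\cdot\#E(W)}=\frac{b}{a\,\tau(W)}.
\]
By (D), $b\,\tau(G)=a\,\tau(W)\tau(H)$. Hence $\#(S'/\Delta)\cdot\tau(G)=\tau(H)$.
\end{proof}

The next lemma says that commutators detect all of $E(W)$, at every place. Given a bi-additive map $b:A\times B\rightarrow W$, a class $\beta\in\HH^1(k_v,A)$ and a point $c\in B(k_v)$, we write $b(\beta,c)\in\HH^1(k_v,W)$ for the image of $\beta$ under $b(\cdot,c)$.

\begin{lemma}
\label{detect}
Let $A$, $B$ and $W$ be commutative $k$-groups, with $A$ and $W$ unipotent. Let $b:A\times B\rightarrow W$ be a bi-additive morphism whose image generates $W$. For every nonzero $\chi\in E(W)$ and every place $v$, the subgroup
\[
\{\beta\in\HH^1(k_v,A)\mid\langle b(\beta,c),\chi\rangle_v=0\mbox{ for all }c\in B(k_v)\}
\]
has infinite index in $\HH^1(k_v,A)$.
\end{lemma}

\begin{proof}
This subgroup is the annihilator of the image of the homomorphism
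\[
\lambda:B(k_v)\longrightarrow E(A_{k_v}),\qquad c\mapsto b(\cdot,c)^*\chi.
\]
Suppose that its index is finite. By (C), $\lambda$ has finite image. Since $B(k_v)$ is Zariski dense in the connected group $B$, so is $\ker\lambda$. Lemma \ref{seesaw}, with $X=B_{k_v}$ and $Y=A_{k_v}$, shows that the line bundle $b^*\chi$ is trivial over $k_v$.

Let $F$ be a separable closure of $k_v$. Then $b(\cdot,c)^*\chi=0$ for all $c\in B(F)$. The images of the maps $b(\cdot,c)$ generate $W_F$, so finitely many of these maps add up to a surjection $A_F^n\rightarrow W_F$. The pullback of $\chi_F$ along it vanishes. Lemma \ref{extbasic}(i) and (iii) now give $\chi=0$, a contradiction.
\end{proof}

Let $N$ be a nilpotent $k$-group. Its maximal torus is central, so
\[
Q:=N/Z_N\qquad\mbox{and}\qquad A:=Q^{\ab}
\]
are unipotent. Put $N^1:=N$, $N^{i+1}:=[N,N^i]$ and $B_i:=N^i/N^{i+1}$. For $i\geq2$, the group $B_i$ is unipotent, and the commutator induces a bi-additive map $b_i:A\times B_{i-1}\rightarrow B_i$ whose image generates $B_i$. Let $\partial_i:B_{i-1}(k_v)\rightarrow\HH^1(k_v,B_i)$ be the connecting map of
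\begin{equation}
\label{layer}
1\longrightarrow B_i\longrightarrow N^{i-1}/N^{i+1}\longrightarrow B_{i-1}\longrightarrow 1.
\end{equation}

Twist (\ref{layer}) by a $Q$-valued cocycle over $k_v$ whose image in $A$ is $\beta$. The outer terms do not change. If $\widetilde{c}$ lifts $c\in B_{i-1}(k_v)$, then the twisted action of $\sigma$ sends $\widetilde{c}$ to $b_i(\beta_\sigma,c)\cdot{}^\sigma\widetilde{c}$. So the twisted connecting map is
\begin{equation}
\label{twisted}
c\longmapsto\partial_i(c)+b_i(\beta,c).
\end{equation}
(Compare \cite[Prop.\,5.3]{rospath}.)

We define $\Theta_v$ to be the set of $\beta\in\HH^1(k_v,A)$ such that, for some $i\geq 2$, some nonzero $\chi\in E(B_i)$ is orthogonal to the image of (\ref{twisted}). There are finitely many pairs $(i,\chi)$. For each of them, the set of such $\beta$ is empty or is a coset of the subgroup in Lemma \ref{detect}. Hence {\em $\Theta_v$ is thin}.

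For later use, we allow the center of $N$ to be enlarged.

\begin{proposition}
\label{nilmass}
Let $\alpha\in\HH^1(k,Q)$. Let $N'$ be a $k$-group that contains $N_\alpha$ and is generated by $N_\alpha$ and a central subgroup, so that $N'/Z_{N'}=Q_\alpha$. If $\eta\in\HH^1(\A,N')$ satisfies $\overline{\alpha}_v+\overline{\eta}_v\notin\Theta_v$ for some $v$, then $\eta$ is good.
\end{proposition}

\begin{proof}
For $i\geq2$, consider the central extension
\[
1\longrightarrow B_i\longrightarrow N'/N_\alpha^{i+1}\longrightarrow N'/N_\alpha^i\longrightarrow1.
\]
Its twist by $\eta_v$ contains the twist of (\ref{layer}) by a cocycle with image $\beta=\overline{\alpha}_v+\overline{\eta}_v$. By (E), the stabilizer of the image of $\eta$ in $\HH^1(\A,N'/N_\alpha^{i+1})$ contains the image of (\ref{twisted}). Since $\beta\notin\Theta_v$, this stabilizer surjects onto $E(B_i)^*$.

Applying Lemma \ref{centralstep} for each $i$, we find that $\eta$ has the same mass as its image in $\HH^1(\A,(N')^{\ab})$. That image is good by Theorem \ref{known}, and $E((N')^{\ab})=E(N')$ by Lemma \ref{extbasic}(ii).
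\end{proof}

\section{Nilpotent groups: rational points and Tamagawa numbers}
\label{sectam}

In this section we pass from the mass formula to Sansuc's formula. We keep the notation $N$, $Q$, $A$, $\Theta_v$, and we now assume that {\em $N$ contains no $\Ga$}.

\begin{proposition}
\label{centralpoints}
\begin{itemize}
\item[(i)] $Z_N(k)$ has finite index in $N(k)$. In particular, if $N(k)$ is Zariski dense in $N$, then $N$ is commutative.
\item[(ii)] There are finitely many subgroups $J\subset\HH^1(k,A)$, each of infinite index and containing $\Sha(A)$, such that $N_\alpha(k)=Z_N(k)$ for every $\alpha\in\HH^1(k,Q)$ with $\overline{\alpha}$ in none of them.
\end{itemize}
\end{proposition}

\begin{proof}
Let $T$ be the maximal torus of $N$, and put $U:=N/T$. An extension of $\Ga$ by $T$ splits uniquely over $k_s$, hence splits over $k$. So $U$ is wound. Since $\D N\cap T=1$, a point of $N$ is central if its image in $U$ is central. Choose subgroups $U_i$ as in (A), and put $W_i:=U_i/U_{i+1}$.

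Let $\gamma\in N(k_s)$ have central image in $U/U_i$. Then $n\mapsto n\gamma n^{-1}\gamma^{-1}$ induces a homomorphism
\[
\phi_\gamma:A_{k_s}\longrightarrow(W_i)_{k_s}.
\]
It is additive in $\gamma$ and depends only on the image of $\gamma$ in $U/U_i$. It vanishes exactly when $\gamma$ is central in $U/U_{i+1}$. This gives a filtration of $N(k)/Z_N(k)$ whose successive quotients embed in the groups $\Hom_k(A,W_i)$. These are finite by Corollary \ref{homfinite}, which proves (i).

For (ii), consider the finitely many pairs $(i,\phi)$ such that $\phi\in\Hom_k(A,W_i)$ is nonzero and equals $\phi_{\gamma_0}$ for some $\gamma_0\in N(k_s)$. Fix such a pair and such a $\gamma_0$. Let $Z$ be the Zariski closure of the group of central $k_s$-points of $U/U_{i+1}$. It is a smooth commutative $k$-group scheme, and its identity component $Z^0$ is wound and contains $W_i$. Choose a finite Galois extension $L/k$ with the following properties: $\gamma_0\in N(L)$; the group $Z(L)$ meets every geometric component of $Z$; and there is $\chi\in E(Z^0_L)$ with $\phi^*\chi\neq0$. The last is possible by Proposition \ref{separation} and Lemma \ref{extbasic}.

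For each place $v$ that splits completely in $L$, fix an embedding $L\subset k_v$. By (C) and Lemma \ref{extbasic}(iii), $\psi_v:=\langle\,\cdot\,,\phi^*\chi\rangle_v$ is a nonzero character of $\HH^1(k_v,A)$. Put
\[
J:=\{\beta\in\HH^1(k,A)\mid\psi_v(\beta_v)=0\mbox{ for all such }v\}.
\]
Clearly $J\supset\Sha(A)$. There are infinitely many such $v$, so the $\psi_v$ together map $\HH^1(\A,A)$ onto an infinite group. By (C), the image of $\HH^1(k,A)$ has finite index in $\HH^1(\A,A)$. So $J$ has infinite index.

Now suppose that $N_\alpha(k)$ has a noncentral element. This is a point $\gamma\in N(k_s)$ with $\gamma=\alpha_\sigma({}^\sigma\gamma)$ for all $\sigma\in\Gal(k_s/k)$, where $Q$ acts by conjugation. Let $i$ be maximal such that $\gamma$ is central in $U/U_i$. Then $\gamma$ and ${}^\sigma\gamma$ have the same image in $U/U_i$, so $\phi:=\phi_\gamma$ is defined over $k$, and $(i,\phi)$ is one of our pairs. In $U/U_{i+1}$ we may write $\gamma=\gamma_0z$ with $z\in Z(k_s)$. For $\sigma\in\Gal(k_s/L)$ we get
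\[
\gamma_0z=\alpha_\sigma(\gamma_0\,{}^\sigma z)=\phi(\overline{\alpha}_\sigma)\,\gamma_0\,{}^\sigma z,
\]
that is, $\phi(\overline{\alpha}_\sigma)=z-{}^\sigma z$. After subtracting a point of $Z(L)$, we may take $z\in Z^0(k_s)$ in this last equation. So $\phi(\overline{\alpha})$ vanishes in $\HH^1(L,Z^0)$, and therefore $\overline{\alpha}\in J$.
\end{proof}

We define $\Theta\subset\HH^1(k,A)$ to be the union of the subgroups $J$ and the set of $\beta$ such that $\beta_v\in\Theta_v$ for all $v$. By (C), each map $\HH^1(k,A)\rightarrow\HH^1(k_v,A)$ has finite cokernel. Hence {\em $\Theta$ is thin}.

\begin{proposition}
\label{nilsansuc}
If $\alpha\in\HH^1(k,Q)$ and $\overline{\alpha}\notin\Theta$, then $N_\alpha$ satisfies Sansuc's formula.
\end{proposition}

\begin{proof}
By Proposition \ref{nilmass}, the trivial class of $\HH^1(\A,N_\alpha)$ is good:
\[
\sum_{y\in\Sha(N_\alpha)}\tau((N_\alpha)_y)=\#E(N_\alpha).
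\]
It suffices to show that every term equals $\tau(N_\alpha)$. We have $(N_\alpha)_y=N_{\alpha'}$ with $\overline{\alpha'}-\overline{\alpha}\in\Sha(A)$. So neither $\overline{\alpha}$ nor $\overline{\alpha'}$ lies in any $J$, and Proposition \ref{centralpoints}(ii) gives
\begin{equation}
\label{samelattice}
N_\alpha(k)=Z_N(k)=N_{\alpha'}(k).
\end{equation}

The torsor $y$ has an adelic point, which yields an isomorphism of $\A$-groups $(N_\alpha)_\A\simeq(N_{\alpha'})_\A$. Over the separable closure of each $k_v$, it is an inner automorphism of $N$. Inner automorphisms fix the center and the characters of $N$. Since $Q$ is unipotent, they also fix a nonzero invariant top-degree form on $N$. This form is therefore defined over $k$ for both twists, and the isomorphism preserves it. The two groups have the same Galois module of characters, hence the same convergence factors. So the isomorphism preserves the subgroups of norm-one points and their Tamagawa measures. By (\ref{samelattice}), it also matches the groups of rational points. Thus $\tau(N_{\alpha'})=\tau(N_\alpha)$.
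\end{proof}

\section{Perfect groups}
\label{secperfect}

In this section we prepare the reduction to the nilpotent case. The {\em perfect part} of a group is the last term of its derived series. We call a perfect group {\em simply connected} if its maximal reductive quotient over $\overline{k}$ is simply connected. A perfect pseudo-reductive group is called {\em pseudo-semisimple}.

We first adapt the $z$-extensions of Langlands and Kottwitz. Let $G$ be a $k$-group. Choose a finite extension $K/k$, possibly inseparable, over which the maximal reductive quotient $G_K\rightarrow H$ is defined and split. Choose a central extension $1\rightarrow\Gm^r\rightarrow\widetilde{H}\rightarrow H\rightarrow1$ with $\D\widetilde{H}$ simply connected. Weil restriction preserves smooth surjections. Pulling back along $G\rightarrow\R_{K/k}(H)$, we obtain a central extension of $k$-groups
\begin{equation}
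\label{zext}
1\longrightarrow I\longrightarrow\widetilde{G}\longrightarrow G\longrightarrow1,\qquad I:=\R_{K/k}(\Gm^r).
\end{equation}
The preimage of $Z_H$ in $\widetilde{H}$ is central, so the preimage of $Z_G$ in $\widetilde{G}$ is central.

\begin{lemma}
\label{zsc}
The perfect part $D$ of $\widetilde{G}$ is simply connected.
\end{lemma}

\begin{proof}
We work over $\overline{k}$, and write $\mathscr{R}_u$ for the unipotent radical and $(\cdot)^{\red}$ for the quotient by it. The kernel of $\widetilde{G}^{\red}\rightarrow H$ is the image of $I$, so it is central. This map factors through a surjection onto $\widetilde{H}$. Hence $\D(\widetilde{G}^{\red})\rightarrow\D\widetilde{H}$ is a central isogeny, and so an isomorphism. The map $D^{\red}\rightarrow\D(\widetilde{G}^{\red})$ is surjective with unipotent kernel. That kernel is central, because $[D,\mathscr{R}_u(\widetilde{G})]\subset\mathscr{R}_u(D)$. It is therefore of multiplicative type as well, hence trivial.
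\end{proof}

The commutativity of $C$ in the next proof is closely related to the results of \cite{rosrigid} on unirational wound groups.

\begin{proposition}
\label{splitradical}
Let $D$ be a simply connected perfect $k$-group. Then $E(D_F)=0$ for every field extension $F/k$, and $\Ru(D)$ is split.
\end{proposition}

\begin{proof}
As a variety, $D_{\overline{k}}$ is the product of a simply connected semisimple group and an affine space. So over an algebraically closed field, $D$ and $D\times D$ have trivial Picard group and only constant units. An extension of $D_F$ by $\Gm$ therefore splits over $\overline{F}$. Its derived group then maps isomorphically onto $D_F$, so it splits over $F$.

For the second assertion, we divide by the maximal split subgroup of $R:=\Ru(D)$. We may thus assume that $R$ is wound, and we must show that $R=1$. After a finite separable extension of $k$, we may assume that $D$ has a split maximal torus $T$. Its centralizer $C$ is nilpotent, and contains $R$ by (A). The quotient $C/R$ is a Cartan subgroup of the pseudo-reductive group $D/R$, so it is commutative and pseudo-reductive \cite[Prop.\,1.2.4]{cgp}. Hence $C$ contains no $\Ga$.

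A generic cocharacter of $T$ gives an open cell $U^-\times C\times U^+\subset D$, where the $U^\pm$ are split unipotent subgroups normalized by $C$ \cite[Props.\,2.1.8, 2.1.10]{cgp}. The subgroup generated by $U^+$ and $U^-$ is normal with nilpotent quotient, so it is $D$. Hence the abstract group $\Gamma$ generated by $U^+(k)$ and $U^-(k)$ is Zariski dense in $D$. This has two consequences.

First, $C(k)$ is dense in $C$, as we see by projecting from the open cell. So $C$ is commutative, by Proposition \ref{centralpoints}(i).

Second, let $\mathscr{L}$ be a line bundle on $D_{k_s}$. The $U^\pm$ are affine spaces, so by homotopy invariance of $\Pic$, the class of $\mathscr{L}$ is invariant under translation by $\Gamma$. Lemma \ref{seesaw}, applied to $m^*\mathscr{L}\otimes p_1^*\mathscr{L}^{-1}\otimes p_2^*\mathscr{L}^{-1}$, shows that $\mathscr{L}$ is primitive. Thus $\Pic(D_{k_s})=E(D_{k_s})=0$. Restricting to the open cell, we get $\Pic(C_{k_s})=0$.

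Now $R$ embeds in the commutative group $C/T$, which is wound, as in the proof of Proposition \ref{centralpoints}. If $R\neq1$, then by Proposition \ref{separation} and Lemma \ref{extbasic}(iii), some line bundle on $(C/T)_{k_s}$ is nontrivial on $R_{k_s}$. Its pullback to $C_{k_s}$ is nontrivial, a contradiction.
\end{proof}

It remains to lift torsors through the perfect part. We follow the classical method of Kneser and Harder, which uses anisotropic tori; see \cite{borovoi} and, for pseudo-reductive groups, \cite{donlagic}.

\begin{lemma}
\label{tori}
Let $D$ be a pseudo-semisimple $k$-group and $\Sigma$ a finite set of places. Then $D$ has a maximal $k$-torus that is anisotropic over $k_v$ for all $v\in\Sigma$.
\end{lemma}

\begin{proof}
By Lemma \ref{zsc}, $D$ is a quotient of a simply connected perfect group, hence of a simply connected pseudo-semisimple one. So we may assume that $D$ is simply connected. By \cite[Cor.\,3.2, Thm.\,3.3]{nguyen}, $D$ is then a product of Weil restrictions of semisimple, basic exotic and basic non-reduced groups. Since $[k:k^p]=p$, it follows from \cite[\S\S 7.3, 9.9]{cgp} (see also \cite[\S 2.3]{conrad}) that there are a finite reduced $k$-algebra $k'$, a semisimple $k'$-group $H$, and a homomorphism $f:D\rightarrow\R_{k'/k}(H)$ that is bijective on $k_s$-points.

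The map $T\mapsto f(T)$ on maximal $k_s$-tori is Galois-equivariant. It is surjective, because maximal tori are conjugate over $k_s$. It is injective, because a torus is the closure of its prime-to-$p$ torsion. So every maximal $k$-torus of $\R_{k'/k}(H)$ is isogenous to one of $D$.

A semisimple group over a local function field has an anisotropic maximal torus (see \cite[Lem.\,4(a)]{bw}). The variety of maximal tori of $H$ is rational, and local conjugacy classes in it are open. By weak approximation, $H$ has a maximal $k'$-torus $T'$ that is anisotropic at all places above $\Sigma$. The maximal $k$-torus of $\R_{k'/k}(T')$ is maximal in $\R_{k'/k}(H)$ \cite[Prop.\,A.5.15]{cgp}, and its group of $k_v$-points is compact for $v\in\Sigma$.
\end{proof}

\begin{proposition}
\label{lifting}
Let $G$ be a $k$-group with perfect part $D$. Then the map $\HH^1(k,G)\rightarrow\HH^1(k,G/D)$ is surjective.
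\end{proposition}

\begin{proof}
Let $y\in\HH^1(k,G/D)$. We use induction on $\dim G$. If $\Ru(G)\neq1$, then $G$ has a nontrivial commutative unipotent normal subgroup $W$. Let $W'$ be its image in $G/D$. By induction and (B), the image of $y$ in $\HH^1(k,G/DW)$ lifts to $G$. After twisting by a lift, we may assume that this image is trivial. Then $y$ comes from $\HH^1(k,W')$, hence from $\HH^1(k,W)$ by (B).

Now suppose that $G$ is pseudo-reductive, so that $D=\D G$. Let $\Sigma$ be a nonempty finite set of places outside which $y$ is locally trivial, and choose $T\subset D$ as in Lemma \ref{tori}. By \cite[\S 1.2]{cgp}, the centralizer $C$ of $T$ in $G$ is a commutative Cartan subgroup, and it surjects onto $G/D$. The kernel $C_D$ is the centralizer of $T$ in $D$, so $V:=C_D/T$ is a unipotent group. We show that the obstruction $o\in\HH^2(k,C_D)$ to lifting $y$ to $C$ vanishes.

By (B), $o$ is the image of some $t\in\HH^2(k,T)$. For $v\notin\Sigma$ we have $o_v=0$, so $t_v=\partial u_v$ with $u_v\in\HH^1(k_v,V)$. We may take $u_v=0$ for almost all $v$. For $v\in\Sigma$, the map $\HH^1(k_v,V)\rightarrow E(V)^*$ is surjective, by (C) and Lemma \ref{extbasic}(iii). So by (C) there is $u\in\HH^1(k,V)$ with the prescribed components $u_v$ outside $\Sigma$.

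Since $T$ is anisotropic at each place of the nonempty set $\Sigma$, Tate--Nakayama duality gives $\HH^2(k_v,T)=0$ for $v\in\Sigma$ and $\Sha^2(k,T)=0$. Hence $t=\partial u$, and $o=0$.
\end{proof}

\section{Arbitrary groups: proofs of the main results}
\label{secgeneral}

In this section we prove Theorems \ref{main1} and \ref{main2} and their corollaries. Two comparison lemmas carry out the reduction to nilpotent groups.

\begin{lemma}
\label{compare1}
Let $1\rightarrow I\rightarrow\widetilde{G}\rightarrow G\rightarrow1$ be any central extension of $k$-groups with $I=\R_{K/k}(\Gm^r)$. Then $G$ satisfies Sansuc's formula if and only if $\widetilde{G}$ does. If $\widetilde{\eta}\in\HH^1(\A,\widetilde{G})$ is good, then so is its image $\eta\in\HH^1(\A,G)$.
\end{lemma}

\begin{proof}
The group $I$ has trivial $\HH^1$ over $k$ and over each $k_v$. Also, $\HH^2(k,I)=\Br(K)^r$ injects into the product of its localizations. So every $x\in\Sha(G,\eta)$ has a unique lift $\widetilde{x}$, and $x\mapsto\widetilde{x}$ is a bijection from $\Sha(G,\eta)$ to $\Sha(\widetilde{G},\widetilde{\eta})$.

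Since $I$ is open in an affine space, $E(I)=0$, and $\tau(I)=1$ by Theorem \ref{known}. Let $c$ be the index in $\widehat{I}(k)$ of the restrictions of characters of $\widetilde{G}$. It does not change under inner twisting. By (D), $\tau(G_x)=c\,\tau(\widetilde{G}_{\widetilde{x}})$. By Lemma \ref{extbasic}(i), the map $E(G)\rightarrow E(\widetilde{G})$ is surjective with kernel of order $c$. In particular, $\eta\perp E(G)$ if and only if $\widetilde{\eta}\perp E(\widetilde{G})$. Both assertions follow.
\end{proof}

\begin{lemma}
\label{compare2}
Let $G$ be a $k$-group whose perfect part $D$ is simply connected. Let $M\supset D$ be a normal subgroup with $M/D$ split unipotent, and put $N:=G/M$. Then $G$ satisfies Sansuc's formula if and only if $N$ does. A class in $\HH^1(\A,G)$ is good if and only if its image in $\HH^1(\A,N)$ is good.
\end{lemma}

\begin{proof}
The map $\pi:G\rightarrow N$ is the composite
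\[
G\longrightarrow G/\Ru(D)\longrightarrow G/D\longrightarrow N.
\]
By Proposition \ref{splitradical}, each of the three kernels is either split unipotent or simply connected pseudo-semisimple, and this remains true after twisting. Groups of these two types have trivial $\HH^1$ over $k$ and over each $k_v$. For the second type this is \cite[Cor.\,1.3]{nguyen}, which rests on theorems of Harder and of Bruhat and Tits. They also have no characters and trivial $E$. Their Tamagawa number is therefore $1$, by (D) and Theorem \ref{known}.

It follows that $\pi$ is injective on $\HH^1(k,\cdot)$ and on $\HH^1(\A,\cdot)$. Moreover, $E(N)=E(G)$ by Lemma \ref{extbasic}(i), and $\tau(G_x)=\tau(N_{\pi x})$ for all $x\in\HH^1(k,G)$ by (D). Finally, $\pi$ is surjective on $\HH^1(k,\cdot)$, by Proposition \ref{lifting} and (B). So $\pi$ induces a bijection $\Sha(G,\eta)\rightarrow\Sha(N,\pi\eta)$ for every $\eta$.
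\end{proof}

We can now define the objects in the main theorems. Given $G$, fix an extension (\ref{zext}), taking $r=0$ if $G$ is solvable. Let $D$ be the perfect part of $\widetilde{G}$. Let $M\subset\widetilde{G}$ be the preimage of the maximal split subgroup of $\Ru(\widetilde{G}/D)$, and put
\[
N:=\widetilde{G}/M.
\]
The group $N$ is solvable, and $\Ru(N)$ is wound and contains $\D N$. By (A), a maximal torus of $N$ acts trivially on the Lie algebra of $N$, so it is central. Hence $N$ is nilpotent. Every unipotent subgroup of $N$ lies in $\Ru(N)$, so $N$ contains no $\Ga$.

Let $Q$, $A$, $\Theta_v$ and $\Theta$ be attached to $N$ as in \S\S\ref{secmass} and \ref{sectam}. Since the preimage of $Z_G$ in $\widetilde{G}$ is central, $Q$ and $A$ are quotients of $G/Z_G$.

\begin{proof}[Proof of Theorem $\ref{main1}$]
The group $G/Z_G$ acts by conjugation on $\widetilde{G}$, $D$, $M$ and $N$, and it acts trivially on $I$. So we may twist the whole construction by $\alpha\in\HH^1(k,G/Z_G)$. If $\overline{\alpha}\notin\Theta$, then $N_\alpha$ satisfies Sansuc's formula by Proposition \ref{nilsansuc}. So does $\widetilde{G}_\alpha$, by Lemmas \ref{zsc} and \ref{compare2}, and so does $G_\alpha$, by Lemma \ref{compare1}.

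Now suppose that $\Ru(G)$ is wound, and put $P:=G/\Ru(G)$. A maximal torus of $G$ maps isomorphically onto one of $P$. It is thus generated by a subtorus mapping into the perfect group $\D P$ and a subtorus $T_0$ that is central in $P$ \cite[Lem.\,1.2.5, Prop.\,1.2.6]{cgp}. By (A), $T_0$ also centralizes $\Ru(G)$, so it is central in $G$. Therefore the quotient $U$ of $G/Z_G$ by its perfect part is unipotent. By Proposition \ref{lifting} and (B), each of the maps
\[
\HH^1(k,G/Z_G)\longrightarrow\HH^1(k,U)\longrightarrow\HH^1(k,U^{\ab})\longrightarrow\HH^1(k,A)
\]
is surjective.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main2}$]
A Cartan subgroup $C$ of $G$ surjects onto the unipotent group $A$. Let $T$ be the maximal torus of $C^{\ab}$, and put $V:=C^{\ab}/T$. In the sequence of maps
\[
\HH^1(k_v,C)\longrightarrow\HH^1(k_v,C^{\ab})\longrightarrow\HH^1(k_v,V)\longrightarrow\HH^1(k_v,A),
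\]
the outer two are surjective by (B). The cokernel of the middle one has finite exponent and embeds in $\HH^2(k_v,T)=\widehat{T}(k_v)^*$, so it is finite. This proves the first assertion.

Now let $\overline{\eta}_v\notin\Theta_v$ for some $v$. We must show that $\eta$ is good. The obstruction to lifting $\eta$ to $\widetilde{G}$ lies in $\bigoplus_w\Br(K_w)^r$, so it is killed by some finite extension $K'/K$. Repeat the construction of (\ref{zext}) with $K'$ and $\widetilde{H}_{K'}$. This gives a central extension $\widetilde{G}'$ of $G$ by $I':=\R_{K'/k}(\Gm^r)$, and $\eta$ lifts to a class $\eta'\in\HH^1(\A,\widetilde{G}')$.

The group $\widetilde{G}'$ contains $\widetilde{G}$, and is generated by $\widetilde{G}$ and $I'$. So its perfect part is $D$, and $M$ is normal in it. The quotient $N':=\widetilde{G}'/M$ contains $N$, and is generated by $N$ and a central subgroup. The image of $\eta'$ in $\HH^1(\A,N')$ is good, by Proposition \ref{nilmass} with trivial $\alpha$. Hence $\eta'$ is good by Lemma \ref{compare2}, and $\eta$ is good by Lemma \ref{compare1}.
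\end{proof}

\begin{proof}[Proof of Corollary $\ref{reciprocity}$]
Let $\eta\perp E(G)$. By Theorem \ref{main2}, for each place $v$ at which $\eta$ is trivial, we may choose $\xi_v\in\HH^1(k_v,G)$ with $\overline{\xi}_v\notin\Theta_v$. Infinitely many of the $\xi_v$ define the same element of the finite group $E(G)^*$. Choose $\#E(G)$ of these, and let $\xi$ be the adelic class that has these components and is trivial elsewhere. Then $\xi\perp E(G)$.

Let $\xi'$ agree with $\xi$ at the chosen places and with $\eta$ at all others. Then $\xi'\perp E(G)$ as well. By Theorem \ref{main2}, both $\xi$ and $\xi'$ are global. Therefore
\[
\sum_vf_v(\eta_v)=\sum_vf_v(\xi'_v)-\sum_vf_v(\xi_v)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary $\ref{dense}$]
The map $\widetilde{G}(k)\rightarrow G(k)$ is surjective, and $I(k)$ is dense in $I$. So $\widetilde{G}(k)$ is dense in $\widetilde{G}$, and $N(k)$ is dense in $N$. By Proposition \ref{centralpoints}(i), $N$ is commutative, so $A=0$. The only thin subset of the trivial group is the empty set, so Theorems \ref{main1} and \ref{main2} apply to all classes.
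\end{proof}

\end{document}
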